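\documentclass[a4paper,12pt,leqno,oneside]{amsart}

\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rc}{\mathring{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bg}{\bar g}
\newcommand{\tg}{\tilde g}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The Burns-Epstein integral of ACHE 4-manifolds]
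{A short proof of the convergence of the Burns-Epstein integral
of ACHE 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biquard and Herzlich proved that the curvature integrand of $\chi-3\tau$
is integrable on every asymptotically complex hyperbolic Einstein
(\textsc{ache}) $4$-manifold. We give a proof which uses no asymptotic
expansion of the Einstein metric. An energy estimate shows that the
curvature is complex hyperbolic up to an $L^2$ error, and a scalar
Bochner formula does the rest. The same estimate yields their formula for
the value of the integral.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BH}, Biquard and Herzlich extended a theorem of Burns and
Epstein \cite{BE} from the K\"ahler-Einstein metrics of strictly
pseudoconvex domains in $\mathbb{C}^2$ to all \emph{asymptotically
complex hyperbolic Einstein} (ACHE) metrics of dimension $4$. This class
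contains the metrics constructed in \cite{Biq}, which are in general not
K\"ahler. The purpose of this note is to give a simpler proof of their
main result, under the same hypotheses (see Definition \ref{de:ach}).

\begin{theo}[Biquard-Herzlich]\label{theo:main}
On any ACHE manifold $(M^4,g)$, the functions $|W^-|^2$ and
$|W^+|^2-\frac1{24}\Scal^2$ are integrable. Hence
\begin{equation}\label{eq:int}
\frac1{8\pi^2}\int_M\Big(3\,|W^-|^2-|W^+|^2+\frac1{24}\Scal^2\Big)
\end{equation}
converges absolutely, and is an invariant of the oriented Riemannian
manifold $(M,g)$.
\end{theo}

The difficulty lies in $f=|W^+|^2-\frac1{24}\Scal^2$. This function
contains a term which is \emph{linear} in the difference between the
curvature of $g$ and that of the complex hyperbolic plane. The difference
is in general of size $\e^{-2r}$ at distance $r$, while the volume grows
like $\e^{2r}$, so a cancellation is required. In \cite{BH} it is found
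by computation. One builds a formal complex structure and a high-order
approximate K\"ahler-Einstein metric, expands $g$ up to its first
formally undetermined term, proves the tangential regularity of that
term, and evaluates its effect on $W^+$. The later work that we know
either relies on these results \cite{Her,Rol,BHR} or deals with K\"ahler
metrics \cite{Mar}.

We observe instead that the cancellation is automatic. Derdzi\'nski's
formula for the Laplacian of $|W^+|^2$ shows that $(\Delta+3)f$ is
\emph{quadratic} in the difference above and in $\nabla W^+$. Since
$(\Delta+3)^{-1}$ is bounded on $L^1$, it is enough to know that these
two quantities are in $L^2$. For this a model metric with a single
correction term is accurate enough, and $g$ can be compared with it by
integrating by parts. No indicial roots or Fredholm theory on ACH
manifolds are needed. The analytic tools are the maximum principle, the
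implicit function theorem, and elliptic theory on bounded domains.

The $L^2$ estimate is also sufficient for the second theorem of
\cite{BH}, in which $\chi$ and $\tau$ denote the Euler characteristic
and the signature.

\begin{theo}[Biquard-Herzlich]\label{theo:nu}
Every compact strictly pseudoconvex CR $3$-manifold $X$ has an invariant
$\nu(X)$ with the following property: if $(M,g)$ is ACHE with boundary at
infinity $X$, then \eqref{eq:int} equals $\chi(M)-3\tau(M)+\nu(X)$.
\end{theo}

We do not recover the asymptotic expansion of $g$, which has its own
interest, and we do not discuss the variation of $\nu$ studied in
\cite[Section 8]{BH}.

Several ingredients are borrowed. Comparing $g$ with a model in the
Bianchi gauge is the strategy of \cite{Biq,BH}; the description of this
gauge by harmonic maps is classical, see \cite{GL}. Our model is the
first-order truncation of the one in \cite{BH} (compare their
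Remark~2.5), and the way we compute its curvature is suggested by the
Cartan connection \cite{CM}. Lemma \ref{lem:coercive} is an asymptotic
form of a Bochner argument of Calabi-Vesentini \cite{CV} and Koiso
\cite{Koi}; see \cite{Lee,Mat} for related $L^2$ estimates on complete
Einstein manifolds. The weights in section \ref{sec:L2} are those of
Agmon's method \cite{Agm}. Working with an eigenform of $W^+$, as we do
in section \ref{sec:value}, is an idea of \cite{Der}, developed in
\cite{Wu,LeB}. What we add is the reduction of both theorems to an $L^2$
statement, and the resulting elementary route to them.

Section \ref{sec:model} describes the model, section \ref{sec:gauge}
fixes the gauge, and section \ref{sec:L2} contains the $L^2$ estimate.
Theorem \ref{theo:main} is proved in section \ref{sec:conv}.
Section \ref{sec:value} is needed only for Theorem \ref{theo:nu}.

\subsection*{Notations}
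We write $R_{Y,Z}=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ and
$\Delta=\nabla^*\nabla$, and $(e_i)$ is an orthonormal frame. Curvature
acts on symmetric $2$-tensors by
$(\Rc u)(Y,Z)=\sum u(R_{e_i,Y}Z,e_i)$. The half Weyl tensors are
trace-free endomorphisms of $\Lambda^\pm$, with
$|W^\pm|^2=\tr (W^\pm)^2$. To an orthogonal almost complex structure $J$
compatible with the orientation we associate the curvature tensor of
constant holomorphic sectional curvature $-1$,
\begin{equation}\label{eq:RJ}
\begin{split}
R^J_{Y,Z}U=-\tfrac14\big(&\la Z,U\ra Y-\la Y,U\ra Z\\
&+\la JZ,U\ra JY-\la JY,U\ra JZ+2\la Y,JZ\ra JU\big).
\end{split}
\end{equation}
If $g=|z^0|^2+|z^1|^2$ with $z^0,z^1$ of type $(1,0)$, its matrix is
\begin{equation}\label{eq:RJmatrix}
(R^J)^j_k=-\tfrac14\Big(z^j\wedge\bar z^k
+\delta^j_k\sum_l z^l\wedge\bar z^l\Big).
\end{equation}
It has $\Ric=-\frac32g$ and $W^-=0$. Its selfdual Weyl tensor $W_0$ is
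$-1$ on the K\"ahler form and $\frac12$ on the orthogonal complement of
that form in $\Lambda^+$.

\section{ACH metrics and a model at infinity}\label{sec:model}

Let $X^3$ be a smooth compact strictly pseudoconvex CR manifold, $\eta$ a
contact form, and $\gamma=d\eta(\cdot,J_X\cdot)$ the Levi metric on
$\ker\eta$, extended by zero on the Reeb field. On
$[r_0,\infty)\times X$, oriented by $dr\wedge\eta\wedge d\eta$, let
\[ g_0=dr^2+\e^{2r}\eta^2+\e^r\gamma . \]
A tensor is said to be $O_a$ if it is $O(\e^{-ar})$ for $g_0$, together
with each of its covariant derivatives. The volume form is
$\e^{2r}dr\wedge\eta\wedge d\eta$, so $O_a\subset L^2$ when $a>1$.

\begin{de}\label{de:ach}
An oriented Riemannian manifold $(M^4,g)$ is ACH, with boundary at
infinity $X$, if it is the union of a compact set and of
$[r_0,\infty)\times X$, and $g-g_0=O_\delta$ for some $\delta>0$. It is
ACHE if in addition $g$ is Einstein.
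\end{de}

Around a point $(r_1,x_1)$, take Darboux coordinates centred at $x_1$,
with $\eta=dt+\frac12(x\,dy-y\,dx)$. In the unit balls of the charts
$(r-r_1,\e^{r_1}t,\e^{r_1/2}x,\e^{r_1/2}y)$, the metric $g_0$ is
uniformly positive and uniformly bounded with all derivatives. Thus ACH
metrics have bounded geometry, and any of them can replace $g_0$ in the
definition of $O_a$. In these \emph{uniform charts} one also sees that
$dr=O_0$, that $\eta=O_1$, and that any smooth $j$-form on $X$ is
$O_{j/2}$.

We extend $r$ smoothly to $M$. We fix cut-off functions
$\kappa_T=\kappa(r-T)$ with values in $[0,1]$, equal to $1$ for $r\leq T$
and to $0$ for $r\geq T+1$.

\begin{prop}\label{prop:model}
Near infinity there are a metric $\bg=g_0+O_1$ and a $\bg$-orthogonal
almost complex structure $J$, compatible with the orientation, such that
\begin{equation}\label{eq:model}
\nabla^{\bg}J=O_{3/2},\qquad R^{\bg}-R^J=O_{3/2}.
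\end{equation}
\end{prop}

\begin{proof}
Choose a local complex $1$-form $\theta$ on $X$, of type $(1,0)$ on
$\ker\eta$, with $\gamma=|\theta|^2$. Then $d\eta=\frac i2\Theta$, where
$\Theta=\theta\wedge\bar\theta$. Webster's structure equation \cite{Web}
states that
\[ d\theta=-i\varpi\wedge\theta+A\,\eta\wedge\bar\theta \]
for a unique real $1$-form $\varpi$ and complex function $A$. Define the
real function $p$ by $d\varpi=4p\,d\eta$ modulo $\eta$, and set
$\sigma=\varpi-p\eta$ and $\phi=p\theta+iA\bar\theta$. Then
\[ d\theta=-i\sigma\wedge\theta-i\eta\wedge\phi,\qquad
d\sigma=3p\,d\eta \ \text{ modulo }\eta . \]
Now put
\[ \xi=\e^r\eta,\qquad \alpha=dr+i\xi,\qquad
\beta_\pm=\e^{r/2}\theta\pm\e^{-r/2}\phi . \]
Let $\bg=|\alpha|^2+|\beta_+|^2$, and let $J$ be the structure for which
$z=(z^0,z^1)=(\alpha,\beta_+)$ has type $(1,0)$. If $\theta$ is
multiplied by a function of modulus one, so is $\phi$. Hence $\bg$ and
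$J$ are globally defined, and clearly $\bg-g_0=O_1$.

Write $\equiv$ for equality modulo $O_{3/2}$. We may discard the product
of $\eta$ with a $1$-form on $X$, and the product of $\e^{-r/2}$ with a
$2$-form on $X$. This gives
\begin{gather*}
\beta_\pm\wedge\bar\beta_\pm\equiv(\e^r\pm2p)\Theta,\qquad
\beta_+\wedge\bar\beta_-\equiv\e^r\Theta,\qquad
i\,d\sigma\equiv-\tfrac32p\,\Theta,\\
d\alpha=i\,d\xi=i\,dr\wedge\xi-\tfrac12\e^r\Theta
=-\tfrac12\alpha\wedge\bar\alpha-\tfrac12\e^r\Theta,\\
d\beta_\pm\equiv\tfrac12dr\wedge\beta_\mp-i\sigma\wedge\beta_\pm
-\tfrac i2\xi\wedge(\beta_+-\beta_-).
\end{gather*}
Consider the unitary connection whose matrix in the coframe $z$ is
\[ \psi=\begin{pmatrix} i\xi&-\frac12\bar\beta_-\\[2pt]
\frac12\beta_-&\frac i2\xi+i\sigma\end{pmatrix}. \]
The components of its torsion $dz+\psi\wedge z$ are
\begin{align*}
d\alpha+i\xi\wedge\alpha-\tfrac12\bar\beta_-\wedge\beta_+
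&\equiv-\tfrac12\e^r\Theta+\tfrac12\e^r\Theta=0,\\
d\beta_++(\tfrac i2\xi+i\sigma)\wedge\beta_++\tfrac12\beta_-\wedge\alpha
&\equiv\tfrac12\alpha\wedge\beta_-+\tfrac12\beta_-\wedge\alpha=0 .
\end{align*}
Its curvature $\Psi=d\psi+\psi\wedge\psi$ is skew-Hermitian, with
\begin{align*}
\Psi^0_0&=i\,d\xi+\tfrac14\beta_-\wedge\bar\beta_-
\equiv-\tfrac12\alpha\wedge\bar\alpha-\tfrac14\beta_+\wedge\bar\beta_+,\\
\Psi^1_1&=\tfrac i2d\xi+i\,d\sigma-\tfrac14\beta_-\wedge\bar\beta_-
\equiv-\tfrac14\alpha\wedge\bar\alpha-\tfrac12\beta_+\wedge\bar\beta_+,\\
\Psi^1_0&=\tfrac12\big(d\beta_-+(i\sigma-\tfrac i2\xi)\wedge\beta_-\big)
\equiv-\tfrac14\beta_+\wedge\bar\alpha .
\end{align*}
By \eqref{eq:RJmatrix}, this means $\Psi\equiv R^J$. A metric connection
differs from the Levi-Civita connection by a linear function of its
torsion, here by $O_{3/2}$, and \eqref{eq:model} follows.
\end{proof}

In particular $\Ric^g+\frac32g$ tends to zero at infinity for every ACH
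metric, and an ACHE metric has $\Ric^g=-\frac32g$ and $\Scal=-6$. From
now on $\bg$ is extended in any way to a metric on $M$.

\section{Putting the model in a harmonic gauge}\label{sec:gauge}

The next lemma is a variant of \cite[Proposition I.4.6]{Biq}. We need it
only for a very small weight, and then the maximum principle is enough
to prove it.

\begin{lem}\label{lem:gauge}
Let $(M,g)$ be ACH. There are $\delta\in(0,1)$ and an orientation
preserving diffeomorphism $\Phi$ of $M$, at bounded distance from the
identity, such that $h=\Phi^*\bg-g$ is $O_\delta$ and satisfies, with
respect to $g$,
\begin{equation}\label{eq:gauge}
\nabla^*h+\tfrac12\,d\tr h=0\quad\text{near infinity.}
\end{equation}
\end{lem}

\begin{proof}
Choose a compactly supported function $m$ with $m-\Ric^g\geq1$ (if $g$ is
Einstein, take $m=0$). Let $L=\Delta-\Ric^g+m$ act on vector fields, and
denote weighted H\"older spaces by
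$C^{j,1/2}_\delta=\e^{-\delta r}C^{j,1/2}$. If $U=\e^{\delta r}V$, then
\[ \e^{\delta r}LV=LU+2\delta\,\nabla_{\nabla r}U+O(\delta)\,U . \]
For small $\delta\geq0$ we therefore have
$\la LV,V\ra\geq\frac12|V|^2$ at an interior maximum of $|U|$. It follows
that the solutions of the Dirichlet problems for $L$ on $\{r\leq T\}$
satisfy $\sup\e^{\delta r}|V|\leq2\sup\e^{\delta r}|LV|$. Letting
$T\to\infty$ and using the Schauder estimates in the uniform charts, we
see that $L:C^{2,1/2}_\delta\to C^{0,1/2}_\delta$ is onto. For $\delta>0$
it is also injective, since $|V|$ attains its maximum. Fix such a
$\delta\in(0,1)$, so small that $\bg-g=O_{2\delta}$.

Given a small vector field $V$ and a small symmetric $2$-tensor $k$,
consider the map $\Phi(x)=\exp^g_xV(x)$ from $(M,g)$ to $(M,g+k)$. In a
uniform chart its tension field is
\begin{equation}\label{eq:tension}
g^{ij}\big(\partial_i\partial_j\Phi^a-\Gamma(g)_{ij}^l\,\partial_l\Phi^a
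+(\Gamma(g+k)^a_{bc}\circ\Phi)\,\partial_i\Phi^b\,\partial_j\Phi^c\big).
\end{equation}
Let $\cT(V,k)$ be this field, brought back to $x$ by $g$-parallel
transport along $\exp^g_x tV$. By \eqref{eq:tension}, the map
$(V,k)\mapsto\cT(V,k)-mV$ is of class $C^1$ from a neighbourhood of $0$
in $C^{2,1/2}_\delta\times C^{5,1/2}_\delta$ to $C^{0,1/2}_\delta$. It
vanishes at the origin, where its derivative in $V$ is $-L$, because
$\Delta-\Ric^g$ is the Jacobi operator of the identity map. The tensor
$k=(1-\kappa_T)(\bg-g)$ tends to $0$ in $C^{5,1/2}_\delta$ as
$T\to\infty$. For large $T$ the implicit function theorem thus provides a
small $V\in C^{2,1/2}_\delta$ with $\cT(V,k)=mV$.

In the uniform charts, $y=\Phi-\mathrm{id}$ solves an equation
$g^{ij}\partial_i\partial_jy=G(x,y,\partial y)$, where $G$ is uniformly
smooth and $G(\cdot,0,0)=O_\delta$. Repeated use of the Schauder
estimates gives $V=O_\delta$, hence $h=O_\delta$. As $V$ is $C^1$-small,
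$\Phi$ is an orientation preserving local diffeomorphism, properly
homotopic to the identity, and so it is a diffeomorphism. Near infinity
$m=0$ and $g+k=\bg$, so the identity map from $(M,g)$ to $(M,g+h)$ is
harmonic there. This reads
$g^{ij}(\nabla_ih_{jl}-\frac12\nabla_lh_{ij})=0$, which is
\eqref{eq:gauge}.
\end{proof}

\section{Square integrable asymptotics}\label{sec:L2}

We measure the failure of a metric to be complex hyperbolic by the
function
\[ \rho_g=\min_J|R^g-R^J|+|\nabla R^g| . \]
The minimum is taken at each point over the orthogonal complex structures
compatible with the orientation. As $\rho_g$ is a locally Lipschitz
function of the $3$-jet of $g$, two ACH metrics satisfy
\begin{equation}\label{eq:lip}
\rho_{g'}\leq \rho_g+C\sum_{j\leq3}|\nabla^j(g'-g)| ,
\end{equation}
where $C$ depends only on their bounds in the uniform charts. By
\eqref{eq:model} we have $\rho_{\bg}=O(\e^{-3r/2})$. Let
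$\cE(g)=\Ric^g+\frac32g$, and let $H^j$ denote the Sobolev space of
tensors with $j$ derivatives in $L^2$. This section proves:

\begin{prop}\label{prop:L2}
Let $g$ be an ACH metric with $\cE(g)=O_{3/2}$. Then the tensor $h$ of
Lemma \ref{lem:gauge} is in $H^3$, and $\rho_g\in L^2$.
\end{prop}

Put $\tg=\Phi^*\bg=g+h$, and write again $J$ for $\Phi^*J$. Since
$r\circ\Phi-r$ is bounded, the pair $(\tg,J)$ still satisfies
\eqref{eq:model}. In the rest of the section, norms and derivatives refer
to $\tg$ unless otherwise stated. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for the $L^2$ norm and product, and $\eps_S$ for various
constants which tend to $0$ as $S\to\infty$. Set
\[ P=\Delta-2\Rc^J,\qquad q(u)=\|\nabla u\|^2-2(\Rc^Ju,u). \]

\begin{lem}\label{lem:coercive}
For any symmetric $2$-tensor $u\in H^1$ supported in $\{r\geq S\}$, and
any $t\in[0,1]$,
\[ q(u)\geq t\,\|\nabla u\|^2+(1-3t)\|u\|^2-\eps_S\|u\|_{H^1}^2 . \]
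\end{lem}

\begin{proof}
By density we may assume that $u$ is smooth with compact support. Split
it into its $J$-invariant and anti-invariant parts $u_+$ and $u_-$. From
\eqref{eq:RJ},
$\Rc^Ju=-\frac14\big((\tr u)\tg-u+3u(J\cdot,J\cdot)\big)$, so that
\begin{equation}\label{eq:q}
q(u)=\|\nabla u\|^2+\tfrac12\|\tr u\|^2+\|u_+\|^2-2\|u_-\|^2 .
\end{equation}
This settles the case $t=1$. The inequality is affine in $t$, so it
remains to treat $t=0$.

Let $v=u_-$ and $Jv=v(J\cdot,\cdot)=v(\cdot,J\cdot)$. Formula
\eqref{eq:RJ} gives $\frac12\sum R^J_{e_i,Je_i}=\frac32J$. By the Ricci
identity and \eqref{eq:model},
\[ \sum\nabla^2_{e_i,Je_i}v=\tfrac12\sum R_{e_i,Je_i}v
=-3\,Jv+O(\e^{-3r/2}|v|). \]
Take the product with $Jv$ and integrate by parts. As
$\nabla J=O_{3/2}$, we get
\[ 3\|v\|^2\leq\int\sum\la\nabla_{Je_i}v,J\nabla_{e_i}v\ra
+\eps_S\|v\|_{H^1}^2\leq\|\nabla v\|^2+\eps_S\|v\|_{H^1}^2 . \]
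Moreover $\nabla v=(\nabla u)_-+O(\e^{-3r/2}|u|)$. Hence
$\|\nabla u\|^2\geq3\|u_-\|^2-\eps_S\|u\|^2_{H^1}$, and \eqref{eq:q}
gives the case $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
The first variation of the Ricci tensor \cite[1.174]{Bes} gives, with all
operators taken for $g$,
\begin{multline*}
d_g\cE(h)=\tfrac12\Delta h-\Rc h
+\tfrac12\big(\cE(g)\circ h+h\circ\cE(g)\big)\\
-\operatorname{Sym}\nabla\big(\nabla^*h+\tfrac12d\tr h\big).
\end{multline*}
The last term vanishes near infinity by \eqref{eq:gauge}. On the other
hand,
\[ \int_0^1d_{g+sh}\cE(h)\,ds=\cE(\tg)-\cE(g)=O_{3/2}. \]
Since $h=O_\delta$, the operators $d_{g+sh}\cE-d_g\cE$ and
$\Delta^g-2\Rc^g-P$ have coefficients in $O_\delta$. Near infinity we
therefore have
\begin{equation}\label{eq:h}
Ph=Dh+O_{3/2},
\end{equation}
where $D$ is a linear operator of order two with coefficients in
$O_\delta$.

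Let $k=(1-\kappa_S)h$, with $S$ large. Then $F=Pk-Dk$ is $O_{3/2}$, hence
in $L^2$. Choose $b$ with $1-\delta<b<1$, and for $T>S$ set
\[ w=\min\big(1,\e^{-b(r-T)}\big),\qquad u=wk . \]
As $b+\delta>1$, each $w\nabla^jk$ is in $L^2$. So $u\in H^1$, and the
following integrations by parts are legitimate. From
$|\nabla u|^2=\la\nabla k,\nabla(w^2k)\ra+|dw|^2|k|^2$ we obtain
\[ q(u)=(F,wu)+(Dk,w^2k)+\int|dw|^2|k|^2 . \]
The first term is at most $\|F\|\,\|u\|$. Since
$|dw|\leq(b+\eps_S)w$ on $\{r\geq S\}$, the third is at most
$(b^2+\eps_S)\|u\|^2$. After one integration by parts, the second is at
most $\eps_S\int w^2(|k|^2+|\nabla k|^2)$, and hence at most
$\eps_S\|u\|^2_{H^1}$. None of these constants depends on $T$.
Lemma \ref{lem:coercive} with $t=\frac14(1-b^2)$ now yields
\[ (t-\eps_S)\,\|u\|_{H^1}^2\leq\|F\|\,\|u\| . \]
Fix $S$ such that $\eps_S<t$, and let $T\to\infty$. By monotone
convergence, $h\in L^2$.

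Near infinity $P-D$ is uniformly elliptic. Summing the interior estimates
for \eqref{eq:h} over a cover by uniform charts of bounded multiplicity,
we get $h\in H^3$. Finally $\rho_{\tg}\in L^2$, so $\rho_g\in L^2$ by
\eqref{eq:lip}.
\end{proof}

\section{Absolute convergence of the integral}\label{sec:conv}

Let $g$ be ACHE. We know that $\rho=\rho_g$ is bounded and square
integrable. Since $|W^-|\leq C\rho$, the function $|W^-|^2$ is
integrable. There remains
\[ f=|W^+|^2-\tfrac1{24}\Scal^2=|W^+|^2-\tfrac32 . \]

\begin{lem}\label{lem:bochner}
One has $|f|+|df|\leq C\rho$ and $|(\Delta+3)f|\leq C\rho^2$.
\end{lem}

\begin{proof}
On any oriented Einstein $4$-manifold, Derdzi\'nski's formula
(\cite{Der}, \cite[16.73]{Bes}) reads
\[ \Delta|W^+|^2=-2|\nabla W^+|^2-\Scal\,|W^+|^2+12\tr(W^+)^3 . \]
At a given point, choose $J$ realizing the minimum in the definition of
$\rho$, and write $W^+=W_0+E$. Then $|E|+|\nabla W^+|\leq C\rho$ and
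$f=2\la W_0,E\ra+|E|^2$, which gives the first estimate. The eigenvalues
of $W_0$ are $-1,\frac12,\frac12$, so $W_0^2=\frac12(1-W_0)$. As $E$ is
trace-free,
\[ \tr(W^+)^3=-\tfrac34+3\la W_0^2,E\ra+O(\rho^2)
=-\tfrac34-\tfrac34f+O(\rho^2). \]
Therefore $\Delta f=6(\frac32+f)-9-9f+O(\rho^2)=-3f+O(\rho^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For $\eps>0$, let $\zeta=f/\sqrt{f^2+\eps^2}$. Then $|\zeta|\leq1$ and
$\la df,d\zeta\ra\geq0$. Integrating $(\Delta+3)f$ against
$\kappa_T\zeta$, we find
\[ 3\int_M\kappa_T\,f\zeta\leq C\int_M\rho^2
+\int_M|\zeta|\,|df|\,|d\kappa_T| . \]
As $|\zeta|\,|df|\leq C\rho^2/\eps$, the last integral tends to $0$ when
$T\to\infty$. Letting then $\eps\to0$, we conclude by monotone
convergence that
\[ 3\int_M|f|\leq C\int_M\rho^2<\infty . \qedhere \]
\end{proof}

\section{The value of the integral}\label{sec:value}

For an arbitrary metric, the Chern-Weil form of $\chi-3\tau$ is
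$\frac1{8\pi^2}B_g$, where
\[ B_g=\Big(3|W^-|^2-|W^+|^2+\frac1{24}\Scal^2
-\frac12|\Ric_0|^2\Big)\vol_g . \]
We shall add to $B_g$ an exact form so that the sum is quadratic in
$\rho_g$. The resulting integral does not change when $g$ is replaced by
the model.

\subsection*{An exact correction}
Let $g$ be ACH. By \eqref{eq:lip}, $\rho=\rho_g$ tends to $0$ at
infinity. So near infinity the lowest eigenvalue $\lambda$ of $W^+$ is
close to $-1$, and the other two are close to $\frac12$. Let $\omega$ be
an eigenform for $\lambda$ with $|\omega|^2=2$, defined up to sign. Let
$W_0$ now refer to the almost complex structure with K\"ahler form
$\omega$, and put $E=W^+-W_0$. The gap between the eigenvalues gives
$|E|+|\nabla\omega|\leq C\rho$. As $E$ is trace-free and
$E\omega=(\lambda+1)\omega$,
\begin{equation}\label{eq:lambda}
|W^+|^2=\tfrac32-3(\lambda+1)+O(\rho^2).
\end{equation}
The $3$-form $\vartheta_g=\frac32\,d^*\omega\wedge\omega$ is well defined
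near infinity. We extend it smoothly to $M$.

\begin{lem}\label{lem:quadratic}
Near infinity, $|B_g+d\vartheta_g|\leq C\rho^2$.
\end{lem}

\begin{proof}
We have $\frac1{24}\Scal^2=\frac32-\frac12(\Scal+6)+O(\rho^2)$, so
\eqref{eq:lambda} gives
$B_g=(3\lambda-\frac12\Scal)\vol_g+O(\rho^2)$. On selfdual forms the
Weitzenb\"ock formula is
$dd^*+d^*d=\nabla^*\nabla-2W^++\frac13\Scal$, and
$d^*d\omega=*\,dd^*\omega$. Since $\omega$ has constant length, it
follows that
\[ 2\la dd^*\omega,\omega\ra=|\nabla\omega|^2-4\lambda+\tfrac23\Scal . \]
Hence $d\vartheta_g=\frac32(dd^*\omega\wedge\omega-d^*\omega\wedge
d\omega)=-(3\lambda-\frac12\Scal)\vol_g+O(\rho^2)$.
\end{proof}

For an ACH metric with $\rho_g\in L^2$ we can thus set
\[ \cI(g)=\frac1{8\pi^2}\int_M(B_g+d\vartheta_g). \]
By Stokes' theorem this does not depend on the extension of
$\vartheta_g$, so it is invariant under orientation preserving
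isometries.

\begin{lem}\label{lem:invariance}
If $g$ is ACH and $\cE(g)=O_{3/2}$, then $\cI(g)=\cI(\bg)$.
\end{lem}

\begin{proof}
Write $\Phi^*\bg=g+h$ as in Proposition \ref{prop:L2}, and let
$g_T=g+\kappa_Th$. As $g_T=g$ outside a compact set, Chern-Weil theory
and Stokes' theorem give $\cI(g_T)=\cI(g)$. By \eqref{eq:lip}, all the
$\rho_{g_T}$ are bounded by one $L^2$ function which tends to $0$ at
infinity, so Lemma \ref{lem:quadratic} applies to them uniformly. Since
$g_T=g+h$ on $\{r\leq T\}$, we get
$\cI(g_T)\to\cI(g+h)=\cI(\bg)$.
\end{proof}

\begin{lem}\label{lem:einstein}
If $g$ is ACHE, then $\cI(g)$ is the integral \eqref{eq:int}.
\end{lem}

\begin{proof}
By Theorem \ref{theo:main} and Lemma \ref{lem:quadratic}, the form
$d\vartheta_g$ is integrable. We must show that its integral is zero. For
an Einstein metric $W^+$ is divergence-free, that is,
$\sum e_i\lrcorner(\nabla_{e_i}W^+)\omega=0$. Moreover
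$\nabla_{e_i}\omega$ is orthogonal to $\omega$, so $W_0$ multiplies it by
$\frac12$. Therefore
\[ d^*(\lambda\omega)=-\sum e_i\lrcorner\,W^+(\nabla_{e_i}\omega)
=\tfrac12d^*\omega+O(\rho^2). \]
The left-hand side is
$-d^*\omega-\nabla\lambda\lrcorner\,\omega+O(\rho^2)$. Since
$\omega\wedge\omega=2\vol_g$, we obtain
$\vartheta_g=-*d\lambda+O(\rho^2)$. For large $T$, then,
\[ \int_M\kappa_T\,d\vartheta_g=-\int_Md\kappa_T\wedge\vartheta_g
=\int_{\{T\leq r\leq T+1\}}\big((\lambda+1)\Delta\kappa_T
+O(\rho^2)\big). \]
This tends to $0$, because $\lambda+1$ is integrable by
\eqref{eq:lambda} and Theorem \ref{theo:main}.
\end{proof}

\subsection*{The invariant of the boundary}
The Gauss-Bonnet formula and the signature formula of
Atiyah-Patodi-Singer for manifolds with boundary \cite{APS,EGH} give, for
any metric $g$ on $M$ and large $T$,
\[ \frac1{8\pi^2}\int_{\{r\leq T\}}B_g=\chi(M)-3\tau(M)+\nu^g(T). \]
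Here $\nu^g(T)$ is the sum of a local integral over $\{r=T\}$ and of a
multiple of the eta invariant of this hypersurface. We only use that it
is determined by $g$ near $\{r=T\}$.

\begin{proof}[Proof of Theorem \ref{theo:nu}]
Every closed oriented $3$-manifold bounds a compact oriented
$4$-manifold. So, for any $X$, the model $\bg$ extends to an ACH metric
on some $M$. Define
\begin{equation}\label{eq:nu}
\nu(X)=\cI(\bg)-\chi(M)+3\tau(M)
=\lim_{T\to\infty}\Big(\nu^{\bg}(T)
+\frac1{8\pi^2}\int_{\{r=T\}}\vartheta_{\bg}\Big).
\end{equation}
The second expression shows that $\nu(X)$ depends neither on $M$ nor on
the extension.

Let $\hat\eta=\e^u\eta$ be another contact form, and build its model
$\hat g$ with the variable $\hat r=r-u$. One can take
$\hat\theta=\e^{u/2}(\theta+c\,\eta)$ for a suitable local function $c$
on $X$. Then
\[ d\hat r=dr+O_{1/2},\qquad \e^{\hat r}\hat\eta=\e^r\eta,\qquad
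\e^{\hat r/2}\hat\theta=\e^{r/2}\theta+O_{1/2}. \]
Hence $\hat g-g_0=O_{1/2}$, and $\cE(\hat g)=O_{3/2}$ by
Proposition \ref{prop:model}. Lemma \ref{lem:invariance} gives
$\cI(\hat g)=\cI(\bg)$, so $\nu(X)$ depends only on the CR structure.

Finally, if $(M,g)$ is ACHE, Lemmas \ref{lem:einstein} and
\ref{lem:invariance} show that \eqref{eq:int} equals
$\cI(g)=\cI(\bg)=\chi(M)-3\tau(M)+\nu(X)$.
\end{proof}

\begin{rem}
By Lemma \ref{lem:invariance}, one may replace $\bg$ in \eqref{eq:nu} by
any ACH metric with $\cE=O_{3/2}$, for instance by the approximate
K\"ahler-Einstein metric of \cite{BH}. For that metric $\omega$ is
parallel to high order, and the term $\vartheta$ disappears in the limit.
So \eqref{eq:nu} agrees with the invariant defined in \cite{BH}, whether
or not $X$ has an Einstein filling.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, \emph{Lectures on exponential decay of solutions
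of second-order elliptic equations}, Math. Notes 29, Princeton Univ.
Press, 1982.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral
asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc.
\textbf{77} (1975), 43--69.

\bibitem{Bes} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Biq} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement
sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{BH} O.~Biquard and M.~Herzlich, \emph{A Burns-Epstein invariant
for ACHE 4-manifolds}, Duke Math. J. \textbf{126} (2005), 53--100.
Numbering as in arXiv:math/0111218.

\bibitem{BHR} O.~Biquard, M.~Herzlich and M.~Rumin, \emph{Diabatic limit,
eta invariants and Cauchy-Riemann manifolds of dimension 3}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{40} (2007), 589--631.

\bibitem{BE} D.~Burns and C.~L. Epstein, \emph{Characteristic numbers of
bounded domains}, Acta Math. \textbf{164} (1990), 29--71.

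\bibitem{CV} E.~Calabi and E.~Vesentini, \emph{On compact, locally
symmetric K\"ahler manifolds}, Ann. of Math. \textbf{71} (1960),
472--507.

\bibitem{CM} S.~S. Chern and J.~K. Moser, \emph{Real hypersurfaces in
complex manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{Der} A.~Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and
Einstein manifolds of dimension four}, Compositio Math. \textbf{49}
(1983), 405--433.

\bibitem{EGH} T.~Eguchi, P.~B. Gilkey and A.~J. Hanson,
\emph{Gravitation, gauge theories and differential geometry}, Phys. Rep.
\textbf{66} (1980), 213--393.

\bibitem{GL} C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with
prescribed conformal infinity on the ball}, Adv. Math. \textbf{87}
(1991), 186--225.

\bibitem{Her} M.~Herzlich, \emph{A remark on renormalized volume and
Euler characteristic for ACHE 4-manifolds}, Differential Geom. Appl.
\textbf{25} (2007), 78--91.

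\bibitem{Koi} N.~Koiso, \emph{Einstein metrics and complex structures},
Invent. Math. \textbf{73} (1983), 71--106.

\bibitem{LeB} C.~LeBrun, \emph{Einstein manifolds, self-dual Weyl
curvature, and conformally K\"ahler geometry}, Math. Res. Lett.
\textbf{28} (2021), 127--144.

\bibitem{Lee} J.~M. Lee, \emph{Fredholm operators and Einstein metrics on
conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183}
(2006), no.~864.

\bibitem{Mar} T.~Marugame, \emph{Renormalized Chern-Gauss-Bonnet formula
for complete K\"ahler-Einstein metrics}, arXiv:1309.2766.

\bibitem{Mat} Y.~Matsumoto, \emph{Deformation of Einstein metrics and
$L^2$ cohomology on strictly pseudoconvex domains}, arXiv:1603.02216.

\bibitem{Rol} Y.~Rollin, \emph{Rigidit\'e d'Einstein du plan hyperbolique
complexe}, arXiv:math/0112099.

\bibitem{Web} S.~M. Webster, \emph{Pseudo-Hermitian structures on a real
hypersurface}, J. Differential Geom. \textbf{13} (1978), 25--41.

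\bibitem{Wu} P.~Wu, \emph{Einstein four-manifolds with self-dual Weyl
curvature of nonnegative determinant}, Int. Math. Res. Not. (2021),
1043--1054.

\end{thebibliography}

\end{document}
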